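# Exact response kinks from non-Hermitian pumping of a Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cusps of the generalized Brillouin zone have been predicted, on semiclassical grounds, to put kinks into the motion of atomic clouds. Here we derive such kinks from many-body dynamics and find that they rest on Pauli exclusion. For any finite-range, single-orbital chain whose Bloch spectrum is a simple loop, we obtain the one-body density matrix of every Slater determinant of skin modes, with an error that stays bounded as the chain grows. The fermions fill a phase-space region fixed by the harmonic measure of the occupied energies. This yields the exact limiting trajectory of a slowly driven, weakly dephased Fermi gas conditioned on no loss. Its center of mass moves on the scale of the whole sample, and we give in closed form the jump of its velocity when the Fermi level crosses a cusp. In a solvable two-leg ladder at quarter filling, the velocity changes by a factor of 1.95.

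## I. Introduction

Controlled atom loss has brought non-reciprocal lattices within reach of cold-atom experiments [1]. With open boundaries, such lattices are described by a generalized Brillouin zone (GBZ) of complex momenta [2], which often has cusps. Qin, Shen, Li and Lee [3], building on Ref. [4], proposed that GBZ singularities show up as kinks in the center-of-mass motion of a driven cloud. They obtained the kinks by inserting GBZ momenta into a semiclassical equation of motion, a step that was assumed rather than derived.

Later work has left this gap open. He and Ozawa found jumps and nonsmooth Bloch oscillations in exact wave-packet dynamics [5], but these come from competing real momenta and do not involve the GBZ. Imura and Kawabata showed that GBZ cusps make the quantum metric discontinuous [6], which is a static property of eigenstates. To our knowledge, no kink caused by a GBZ cusp has been derived from a quantum equation of motion.

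In this work we derive one. It occurs in a Fermi gas, in an ordinary expectation value read from a density image. The key step is an exact formula for the density of fermions in non-orthogonal skin modes. This "Fermi skin" has been studied mainly in Hatano–Nelson-type chains, through numerics, overlap matrices, bosonization and Coulomb-gas methods [7–10]. Our formula covers hopping of any finite range and any set of occupied modes, including spectra that no imaginary gauge transformation can simplify.

Two restrictions apply throughout. The Bloch spectrum of each transverse channel must be a simple loop, and the dynamics is conditioned on no atom being lost.

Section II describes the cusps and their effect on the density of states. Section III gives the many-fermion density. Section IV derives the trajectory and its kinks, and Section V solves a ladder example. Section VI discusses the scope of the results. Proofs are in the Appendices.

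## II. Non-analytic complex momentum and the open-boundary spectrum

Consider spinless fermions on a cylinder with open direction $x=0,\dots,L-1$ and $M$ sites around the periodic direction $y$. We set $\hbar=1$. A force $F$ along $y$ enters through the vector potential $\lambda=Ft$. With translation-invariant hoppings of finite range, the single-particle Hamiltonian splits into $M$ open chains, or channels:

$$
(H_m)_{xx'}=b_{x'-x}(k_y),\qquad k_y=\frac{2\pi m}{M}+\lambda,\qquad b(z)=\sum_{j=-q}^{p}b_jz^j. \tag{1}
$$

Here $p,q\ge1$ and $b_pb_{-q}\ne0$. We drop the channel index when discussing one chain.

**Loop condition.** We assume that $k\mapsto b(e^{ik})$ is one-to-one, has nonzero derivative, and runs counterclockwise along a curve $\Gamma$ enclosing a domain $\mathcal D$.

This condition survives small changes of the hoppings. It makes the skin modes accumulate at $x=0$.

Order the roots of $b(z)=E$ as $|z_1|\le\dots\le|z_{p+q}|$. By the theorems of Schmidt, Spitzer and Hirschman [11], the eigenvalue counting measure of $H$, divided by $L$, converges weakly to

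$$
\rho=\frac{1}{2\pi}\nabla^2U,\qquad U(E)=\ln|b_p|+\sum_{j>q}\ln|z_j(E)|. \tag{2}
$$

Its support $\Lambda$ consists of the arcs on which $|z_q|=|z_{q+1}|$, and these two roots trace out the GBZ. To each simple root we attach the number $w=1/[zb'(z)]$.

Call a point of $\Lambda$ *regular* if exactly two roots have the modulus $|z_q|$, both are simple, and ${\rm Re}(w-w')\neq0$. The arc is then not horizontal there. Per site and per unit of ${\rm Im}\,E$, it carries

$$
D=\frac{|w-w'|^2}{2\pi\,|{\rm Re}(w-w')|} \tag{3}
$$

states.

A GBZ cusp occurs at an energy $E_c$ where a third root reaches the same modulus. Call the cusp *generic* if exactly three roots do so, they are simple, and their $w_1,w_2,w_3$ are non-collinear with distinct real parts. Label them by increasing real part.

Three arcs then meet at $E_c$ (Appendix A). One leaves on one side of the horizontal line through $E_c$, which we call side I. Two leave on the other, side II. The total densities on the two sides differ by

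$$
D_{\rm II}-D_{\rm I}=\frac{2\mathcal A^2}{\pi\,{\rm Re}(w_2-w_1)\,{\rm Re}(w_3-w_2)\,{\rm Re}(w_3-w_1)}>0, \tag{4}
$$

where $\mathcal A$ is the area of the triangle $w_1w_2w_3$. Every generic cusp therefore produces a step in the density of decay rates.

A single particle does not reach this step. In the bulk, each Fourier component of a wave packet is multiplied by $\exp(-i\int b\,dt)$ with $b$ evaluated at real momenta. Its center of mass is thus analytic in time, and distant walls hardly affect it [12]. At late times the least damped mode dominates, and this is never the cusp, because one arc always rises above $E_c$.

The two-band model of Ref. [3] has no cusp at all. Its GBZ is a circle, and the jump of its $\kappa_x$ at $k_y=\pm\pi/2$ equals $\pm i\pi$, which relabels $k_x$ as $k_x+\pi$. We therefore turn to true cusps, and to a Fermi sea whose surface can be moved through them.

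## III. Exact density of pumped fermions

Let $\chi$ map $\mathcal D$ conformally onto the unit disk. For energies $E_1,\dots,E_N\in\mathcal D$, define

$$
\mathcal B(\zeta)=\prod_{a=1}^N\frac{\chi(\zeta)-\chi(E_a)}{1-\overline{\chi(E_a)}\,\chi(\zeta)},\qquad B(k)=\mathcal B\big(b(e^{ik})\big)=\sum_l\beta_le^{ilk}. \tag{5}
$$

Then $|B|=1$, and the phase of $B$ grows at the rate $\sum_a\mathcal P(E_a,k)$, where

$$
\mathcal P(E,k)=\frac{1-|\chi(E)|^2}{|\chi(b(e^{ik}))-\chi(E)|^2}\left|\frac{d}{dk}\chi\big(b(e^{ik})\big)\right|. \tag{6}
$$

This is the Poisson kernel of $\mathcal D$. It is positive and harmonic in $E$, and its average over $k$ is one.

We embed the chain in $\ell^2(\mathbb Z)$ and write $\hat\psi(k)=\sum_x\psi_xe^{-ikx}$. Let $B$ act by multiplying $\hat\psi$, and let $\Pi$ project onto $x\ge0$.

**Result 1 (density matrix).** *Under the loop condition there are constants $L_0,C$ and a compact set $\mathcal K\subset\mathcal D$, depending only on $b$, such that the following holds for $L\ge L_0$. All eigenvalues of $H$ lie in $\mathcal K$. If $V$ is any invariant subspace of $H$, with eigenvalues $E_1,\dots,E_N$ counted with multiplicity, then its orthogonal projector $P$ satisfies*

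$$
\big\|P-(\Pi-B^\dagger\Pi B)\big\|_{\rm HS}\le C. \tag{7}
$$

The projector $P$ is the one-body density matrix of the normalized Slater determinant built from $V$. The norm is the Hilbert–Schmidt norm, so the diagonal entries give

$$
\sum_{x=0}^{L-1}\Big(\langle n_x\rangle-\sum_{l>x}|\beta_l|^2\Big)^2\le C^2 .
$$

The squared error summed over the entire chain is bounded independently of $L$, $N$ and the choice of modes.

Suppose now that $L^{-1}\sum_a\delta_{E_a}$ converges weakly to a measure $\sigma$, and set

$$
h(k)=\int\mathcal P(E,k)\,d\sigma(E). \tag{8}
$$

Then $0\le h\le1$. The density at $x=\xi L$ converges weakly to $n(\xi)$, and its first moment converges as well:

$$
n(\xi)=\frac{\big|\{k:h(k)>\xi\}\big|}{2\pi},\qquad \frac1{L^2}\sum_xx\langle n_x\rangle\to\frac12\int_0^{2\pi}\frac{dk}{2\pi}\,h(k)^2. \tag{9}
$$

Both statements are proved in Appendix B.

The picture is simple. Each occupied skin mode spreads one unit of weight over the Bloch loop according to harmonic measure. At each momentum the fermions then stack against the wall, filling $0<x<Lh(k)$.

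For the Hatano–Nelson chain $b=e^az+e^{-a}/z$ with $0<a\ll1$, the domain $\mathcal D$ is locally a strip. For the ground state at filling $\nu$, Eq. (9) then gives $n\simeq\nu-(2a/\pi^2)\ln\tan(\pi\xi/2)$, the logarithmic form found by bosonization [8].

The use of Blaschke products such as Eq. (5) to describe invariant subspaces goes back to Beurling. Related structure for half-infinite Toeplitz operators was found by Clark and Morrel [13]. Result 1 supplies a uniform estimate for the finite open chain.

## IV. Response kinks from GBZ cusps

Take $N$ fermions on the cylinder, with $N/L\to\nu$. Conditioned on no loss, and with dephasing rate $\eta$ on every site $s$, the unnormalized state obeys

$$
\dot\varrho=-i\big(\hat H\varrho-\varrho\hat H^\dagger\big)+\eta\sum_s\Big(n_s\varrho n_s-\tfrac12\{n_s,\varrho\}\Big). \tag{10}
$$

Here $\hat H$ is the second-quantized form of Eq. (1). A uniform loss rate drops out on normalization.

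Conditioned fermions are known to favor the modes of largest ${\rm Im}\,E$ [14], and noise is known to steer slow non-Hermitian evolution toward the least damped state [15]. We accordingly define a Fermi level $\mu$ on the imaginary axis by

$$
\sum_m\rho_m({\rm Im}\,E>\mu)=\nu. \tag{11}
$$

Let $h_m$ be given by Eq. (8), with $\sigma$ the restriction of $\rho_m$ to ${\rm Im}\,E>\mu$.

**Result 2 (trajectory).** *Fix $\lambda$. Suppose that every channel obeys the loop condition and that every site can be reached from every other by nonzero hoppings. Suppose also that Eq. (11) has a unique solution, and that the line ${\rm Im}\,E=\mu$ carries no spectral weight. Start from any $N$-particle state at an earlier value of $\lambda$, and take $F\to0$, then $\eta\to0$, then $L\to\infty$. The center of mass $\bar x$ at time $t=\lambda/F$ satisfies*

$$
\frac{\bar x}{L}\to\frac{X(\lambda)}{\nu},\qquad X=\frac12\sum_m\int_0^{2\pi}\frac{dk}{2\pi}\,h_m(k)^2. \tag{12}
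$$

If the limit $\eta\to0$ has several limit points, all of them give Eq. (12). The proof is in Appendix C.

The velocity along the limiting trajectory is $v=(FL/\nu)\,dX/d\lambda$. It is transverse to the force and linear in it. To describe its singularities, introduce

$$
\phi_m(E)=\int_0^{2\pi}\frac{dk}{2\pi}\,h_m(k)\,\mathcal P_m(E,k). \tag{13}
$$

To leading order, $L\phi_m(E)$ is the increase of $\sum_xx\langle n_x\rangle$ when one fermion is added at energy $E$ in channel $m$.

Suppose that at $\lambda=\lambda_c$ the Fermi line passes through one generic cusp, and that all its other intersections with the spectra are regular. We use the following notation:

- $\phi_c$ is the value of Eq. (13) at the cusp.
- $D_s$ is the sum of the densities (3) at the other intersections, in any channel.
- $\phi_s$ is the average of Eq. (13) over those intersections, weighted by their densities.
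- $\nu_c(\lambda)$ is the filling that would place the Fermi line on the cusp. We assume $\nu_c'(\lambda_c)\ne0$, so that the sweep crosses it.

**Result 3 (kink).** *Near $\lambda_c$ the trajectory (12) is continuous, and it is smooth on each side. Its one-sided velocities differ by*

$$
v_{\rm II}-v_{\rm I}=-\frac{FL}{\nu}\,\nu_c'(\lambda_c)\,(\phi_c-\phi_s)\,\frac{D_s\,(D_{\rm II}-D_{\rm I})}{(D_{\rm I}+D_s)(D_{\rm II}+D_s)}. \tag{14}
$$

*Where all intersections with the Fermi line are regular, the trajectory is smooth.*

The proof is in Appendix D. If there are no other intersections, the right side of Eq. (14) is zero.

By Eq. (4), a kink occurs exactly when $D_s>0$ and $\phi_c\ne\phi_s$. The force transfers fermions between Fermi points, and each transfer shifts the cloud by an amount set by the difference in $\phi$. At the cusp, the number of states available for transfer changes abruptly. All the hypotheses are open conditions, so the kink survives small changes of the hoppings $b_j$ and of the filling.

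## V. Kinked response of a lossy two-leg ladder

We now show that Eq. (14) is nonzero in a concrete model. Take $M=2$ and

$$
b(z,k_y)=i\left(z+\frac{J}{z^2}+g\cos k_y-\gamma\right),\qquad 0<J<\tfrac12,\quad g>0. \tag{15}
$$

The lattice is purely lossy for $\gamma\ge1+J+g$. At $J=1/3$, each channel has the GBZ of the toy model in Fig. 1(a) of Ref. [3].

The loop condition holds because

$$
b(z)-b(z')=i(z-z')\left[1-\frac{J(z+z')}{(zz')^2}\right],
$$

and the bracket cannot vanish for $|z|=|z'|=1$. All sites are mutually reachable for $L\ge3$ and $\cos\lambda\ne0$.

The spectrum of each channel is a three-armed star [11]. For $0\le\theta\le\pi/3$, put $r=(2\cos\theta)^{1/3}$ and

$$
e(\theta)=\frac{4\cos^2\theta-1}{(2\cos\theta)^{2/3}}. \tag{16}
$$

The equation $z+J/z^2=J^{1/3}e(\theta)$ has the roots $J^{1/3}re^{\pm i\theta}$ and $-J^{1/3}/r^2$. Since $r\ge1$, the first two are the largest. They generate an arm pointing straight up from the center, with weight $d\theta/\pi$.

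The other two arms follow by threefold rotation and point $30^\circ$ below the horizontal. The center, $\theta=\pi/3$, is a generic cusp. Using $|e'(\pi/3)|=2\sqrt3$, we find

$$
D_{\rm I}=\frac1{2\sqrt3\,\pi J^{1/3}},\qquad D_{\rm II}=\frac{2D_{\rm I}}{\sin30^\circ}=4D_{\rm I},
$$

in agreement with Eq. (4).

The two stars are centered at heights $-\gamma\pm\delta$, where $\delta=g\cos\lambda$. Let $0<\lambda<\pi/2$ and $1/3<\nu<2/3$. When the Fermi line meets the upper cusp, the upper channel has filling $1/3$. The lower channel is then filled up to $\theta=\pi(\nu-\frac13)$. For $g>J^{1/3}e(\theta)/2$, the crossing occurs at

$$
g\cos\lambda_c=\tfrac12J^{1/3}e(\theta). \tag{17}
$$

The density at the Fermi point of the lower channel is $D_s=RD_{\rm I}$, with

$$
R=\frac{2\sqrt3}{|e'(\theta)|}=\frac{3\sqrt3\,(2\cos\theta)^{5/3}}{2\sin\theta\,(8\cos^2\theta+1)}. \tag{18}
$$

The force shifts the stars rigidly. At fixed $\nu$, the filling of the upper channel therefore changes at the rate $2DD_s/(D+D_s)$ per unit $\delta$, where $D$ is $D_{\rm I}$ or $D_{\rm II}$. The two velocities are

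$$
v=-\frac{FL}{\nu}\,g\sin\lambda_c\,(\phi_c-\phi_s)\,\frac{2DD_s}{D+D_s},\qquad \frac{v_{\rm II}}{v_{\rm I}}=\frac{4(1+R)}{4+R}. \tag{19}
$$

It remains to check that $\phi_c\ne\phi_s$. A full channel has $h\equiv1$, because $h\le1$ and its mean is one. By threefold symmetry each arm contributes equally to Eq. (13) at the center, so $\phi_c=1/3$. For the lower channel,

$$
\phi_s=\int_0^\theta\frac{d\theta'}{\pi}\int_0^{2\pi}\frac{dk}{2\pi}\,\mathcal P\big(E(\theta),k\big)\,\mathcal P\big(E(\theta'),k\big),
$$

where $E(\theta)$ runs along its upper arm. This function is real-analytic in $\theta$ and vanishes as $\theta\to0$.

Hence, for every $0<J<1/2$, the kink is present at all fillings in $(1/3,2/3)$ except possibly isolated ones. For each filling in that range, it is also present at all sufficiently small $J$. Indeed, as $J\to0$ the kernel $\mathcal P$ tends to one on the star, so $\phi_c-\phi_s\to\frac23-\nu>0$.

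At quarter filling of the ladder we have $\nu=1/2$ and $\theta=\pi/6$. Then

$$
g\cos\lambda_c=(J/3)^{1/3},\qquad \frac{v_{\rm II}}{v_{\rm I}}=\frac{4\,(7+3^{7/3})}{28+3^{7/3}}\approx1.95. \tag{20}
$$

Whenever the velocities are nonzero, their ratio is independent of $J$, $g$, $\gamma$ and $F$.

## VI. Discussion

We have shown that GBZ cusps can kink the trajectory of a quantum gas, and have computed the position and size of the kink without a semiclassical ansatz. This supports the suggestion of Ref. [3] that band occupancy is essential. The mechanism, however, is the step (4) in the density of decay rates, and it requires no Berry curvature. Result 1 is independent of the driving protocol and applies equally to ground states, excited states and steady states of Slater form.

The results have definite limits. The kinks are sharp in the ordered limit of Result 2 at fixed circumference $M$, and we have not estimated their rounding at finite $F$, $\eta$ and $L$. The probability of losing no atom falls exponentially with time and particle number, so we make no claim of experimental feasibility for large clouds. We have not treated the singularities that occur when the Fermi line meets the end of an arc. Self-intersecting Bloch spectra and models with several orbitals, including the two-band model of Ref. [3], also remain open.

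## Appendix A: Density of states near a cusp

Near a regular point, $U$ is a harmonic function plus $\max(\ln|z|,\ln|z'|)$. Since $d\ln z/dE=w$, the arc has weight $|w-w'|/2\pi$ per unit length. Its tangent is parallel to $i\,\overline{(w-w')}$, so its unit tangent has vertical component of size $|{\rm Re}(w-w')|/|w-w'|$. Dividing the two gives Eq. (3).

At a generic cusp, the sum in Eq. (2) contains either the largest one or the largest two of the three logarithms. In both cases $U$ is a harmonic function plus $\max(u_1,u_2,u_3)$. Here $u_i$ is $\pm\ln|z|$ for the $i$th root, with a common sign.

Non-collinearity makes the gradients of $u_2-u_1$ and $u_3-u_1$ independent. The triple point is therefore isolated and depends smoothly on $\lambda$.

Along a horizontal line the three slopes are distinct, and that of $u_2$ lies in the middle. The maximum thus passes between $u_1$ and $u_3$ either directly or through $u_2$. The choice is set by the sign of $u_2-u_1$ at the point where $u_1=u_3$. As a function of the height of the line, this quantity has a simple zero at ${\rm Im}\,E_c$. Hence side I contains the arc (13), and side II contains the arcs (12) and (23).

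Put $\alpha=w_2-w_1$ and $\alpha'=w_3-w_2$, with real parts $a,a'>0$. Equation (3) gives

$$
2\pi(D_{\rm II}-D_{\rm I})=\frac{|\alpha|^2}{a}+\frac{|\alpha'|^2}{a'}-\frac{|\alpha+\alpha'|^2}{a+a'}=\frac{|a'\alpha-a\alpha'|^2}{aa'(a+a')}.
$$

Since $|a'\alpha-a\alpha'|=2\mathcal A$, this is Eq. (4).

## Appendix B: Derivation of the density matrix

Constants denoted by $C$ depend only on $b$. By the loop condition there is an $r<1$ such that $b$ is one-to-one, with $b'\ne0$, on $r\le|z|\le1/r$, and maps $r\le|z|<1$ into $\mathcal D$.

### 1. Resolvent on the Bloch loop

We use the finite-section theorem [16]. It states that if a continuous function on the unit circle has no zeros and has winding number zero, then its $L\times L$ Toeplitz matrices are invertible for large $L$, with uniformly bounded inverses.

The function $\zeta-b(rz)$ meets these conditions for all $\zeta$ in a closed neighborhood of $\mathbb C\setminus\mathcal D$. The bound is uniform in $\zeta$, by compactness and a Neumann series, since large $\zeta$ are trivial. The corresponding matrix is $S^{-1}(\zeta-H)S$ with $S={\rm diag}(r^x)$.

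Thus the eigenvalues of $H$ lie in a fixed compact set $\mathcal K\subset\mathcal D$, and $G(\zeta)=(\zeta-H)^{-1}$ satisfies

$$
|G_{xy}(\zeta)|\le Cr^{x-y},\qquad \zeta\in\Gamma. \tag{B1}
$$

Fix $\zeta=b(e^{ik})$. Exactly $q$ roots of $b(z)=\zeta$ lie in $|z|<r$. Define

$$
a(z)=\prod_{j\le q}(1-z_j/z),\qquad \frac{a(z)}{\zeta-b(z)}=\sum_{y\ge0}g_yz^y .
$$

In $|z|\le1/r$, the only singularity of the second function is a simple pole at $e^{ik}$. Therefore, uniformly in $k$,

$$
g_y=c(k)e^{-iky}+O(r^y),\qquad c(k)=\frac{a(e^{ik})}{e^{ik}\,b'(e^{ik})}.
$$

The product $a$ is symmetric in an isolated group of roots, so it depends analytically on $\zeta$. As a function of $z=e^{ik}$, $c$ is therefore holomorphic and nonzero on an annulus $r_1\le|z|\le1$, for some $r<r_1<1$.

Multiplying the series by $\zeta-b(z)$ and comparing coefficients gives

$$
\sum_{x\ge0}g_x(\zeta\delta_{xy}-b_{y-x})=\delta_{y0},\qquad y\ge0.
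$$

If we truncate the sum to $x<L$, we leave a bounded residual supported on $L-q\le y<L$. Multiplying by $G$ and using Eq. (B1), we obtain

$$
G_{0y}\big(b(e^{ik})\big)=c(k)e^{-iky}+O\big(r^y+r^{L-y}\big). \tag{B2}
$$

For $\psi\in\mathbb C^L$, put $f_\psi(\zeta)=\sum_yG_{0y}(\zeta)\psi_y$. The error in Eq. (B2) is square-summable in $y$, uniformly in $L$ and $k$. Hence

$$
\frac{f_\psi(b(e^{ik}))}{c(k)}=\hat\psi(k)+\widehat{K\psi}(k),\qquad \|K\|_{\rm HS}\le C. \tag{B3}
$$

In particular, $\|f_\psi\|_{L^2(\Gamma)}\le C\|\psi\|$.

### 2. Cancellation of the poles

Let $\psi\in V$. Since $V$ is invariant, $f_\psi$ has poles only at the $E_a$, with orders at most their multiplicities. Thus $\mathcal Bf_\psi$ is holomorphic in $\mathcal D$ and continuous up to $\Gamma$.

On $\Gamma$ we have $|\mathcal B|=1$. Cauchy's formula therefore bounds $\mathcal Bf_\psi$ by $C\|\psi\|$ on the inner curve $b(\{|z|=r_1\})$.

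Let $\hat u=(\mathcal Bf_\psi)(b(z))/c$. Moving the contour to $|z|=r_1$ gives

$$
|u_x|=\left|\oint\frac{dz}{2\pi i}\,z^{x-1}\hat u\right|\le Cr_1^x\|\psi\|,\qquad x\ge0.
$$

So the map $\psi\mapsto\Pi u$ on $V$ has bounded Hilbert–Schmidt norm. By Eq. (B3), $u=B\psi+BK\psi$, and hence

$$
\|\Pi BP\|_{\rm HS}\le C. \tag{B4}
$$

The same contour shift, with $|\mathcal B|\le1$ in $\mathcal D$, gives $|\beta_{-l}|\le r^l$ for $l\ge1$. Since $B_{x'x}=\beta_{x-x'}$,

$$
\|\Pi B(1-\Pi)\|^2_{\rm HS}=\sum_{l\ge1}l\,|\beta_{-l}|^2\le C. \tag{B5}
$$

### 3. Counting of states

Let $Q=B^\dagger\Pi B$ and $P_0=\Pi-Q$. The coefficients $\beta_l$ decay exponentially, so $P_0=B^\dagger[B,\Pi]$ is trace class. Its diagonal entries are

$$
(P_0)_{xx}=\sum_{l>x}|\beta_l|^2\quad(x\ge0),\qquad (P_0)_{xx}=-\sum_{l\le x}|\beta_l|^2\quad(x<0).
$$

Its trace is therefore $\sum_ll|\beta_l|^2$, the winding number of $B$, which is $N$.

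We have $\Pi P=P$ and $P_0^2=P_0+(1-\Pi)Q+Q(1-\Pi)$. It follows that

$$
{\rm Tr}\,PP_0=N-\|\Pi BP\|_{\rm HS}^2,\qquad {\rm Tr}\,P_0^2=N+2\|\Pi B(1-\Pi)\|^2_{\rm HS}.
$$

The terms proportional to $N$ cancel in the distance:

$$
\|P-P_0\|_{\rm HS}^2=2\|\Pi BP\|_{\rm HS}^2+2\|\Pi B(1-\Pi)\|_{\rm HS}^2 .
$$

Equations (B4) and (B5) now prove Result 1.

### 4. Thermodynamic limit

Write $B=e^{i\Theta}$. Because all $E_a$ lie in $\mathcal K$, every derivative of $\Theta$ is $O(L)$, and $\Theta'/L\to h$ uniformly. For each integer $j\ge1$,

$$
\sum_l(l/L)^j|\beta_l|^2=L^{-j}\int\frac{dk}{2\pi}\,\bar B\,(-i\partial_k)^jB\to\int\frac{dk}{2\pi}\,h^j .
$$

The distribution of $l/L$ under the weights $|\beta_l|^2$ thus converges to the compactly supported distribution of $h(k)$.

Let $f$ be continuous on $[0,1]$. By Eq. (7) and the Cauchy–Schwarz inequality, replacing $P$ by $P_0$ changes the left side below by $O(L^{-1/2})$. Hence

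$$
\frac1L\sum_{x=0}^{L-1}f(x/L)\,P_{xx}\to\int\frac{dk}{2\pi}\int_0^{\min(h(k),1)}f(\xi)\,d\xi .
$$

For $f=1$, the left side is $N/L$, which tends to the mean of $h$. This forces $h\le1$. General $f$, and the choice $f(\xi)=\xi$, then give Eq. (9).

## Appendix C: Slow driving with weak dephasing

Let $\mathcal L_\eta$ be the generator in Eq. (10), frozen at the final value of $\lambda$.

### 1. Strict positivity

Any $N$-particle configuration can be reached from any other by nonzero hops. To transfer a particle to an empty site, choose a directed path and advance the particles on it one at a time, starting from the last.

We claim that $e^{\mathcal L_\eta}$ maps every nonzero positive semidefinite matrix to a positive definite one. Suppose that $\langle\Phi|e^{\mathcal L_\eta}(|\Psi\rangle\langle\Psi|)|\Phi\rangle=0$ with $\Psi\ne0$. Since $\sum_sn_s=N$, the expansion in dephasing events is a sum of nonnegative terms, and each must vanish:

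$$
\langle\Phi|e^{-i\hat H}n_{s_j}(t_j)\cdots n_{s_1}(t_1)|\Psi\rangle=0,\qquad n_s(t)=e^{i\hat Ht}n_se^{-i\hat Ht}.
$$

By analyticity this holds for all real $t_1,\dots,t_j$.

The span of the vectors $n_{s_j}(t_j)\cdots n_{s_1}(t_1)\Psi$ is invariant under every $n_s$, so it is spanned by configurations. It is also invariant under every $[\hat H,n_s]$, so it contains all configurations reachable by hops. It is therefore the whole space, and $\Phi=0$.

### 2. The limit $F\to0$

We use the Perron–Frobenius theorem for strictly positive maps [17]. Such a map has a simple positive eigenvalue that exceeds all others in modulus, with positive definite left and right eigenvectors.

Let $\varrho_\eta$ be the normalized right eigenvector of $e^{\mathcal L_\eta}$. After normalization, $e^{T\mathcal L_\eta}\varrho$ converges to $\varrho_\eta$ as $T\to\infty$, uniformly over density matrices $\varrho$.

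For fixed $T$, the true propagator over the last time interval of length $T$ tends to $e^{T\mathcal L_\eta}$ as $F\to0$. Letting $T\to\infty$ afterwards shows that the driven state tends to $\varrho_\eta$, whatever its earlier history.

### 3. The limit $\eta\to0$

Let $\gamma_*$ be the largest imaginary part of an eigenvalue of $\hat H$. The eigenvalue belonging to $\varrho_\eta$ is the largest real part in the spectrum of $\mathcal L_\eta$, so it tends to $2\gamma_*$. Every limit point $\varrho$ of $\varrho_\eta$ therefore obeys

$$
e^{-i\hat Ht}\varrho\,e^{i\hat H^\dagger t}=e^{2\gamma_*t}\varrho\qquad\text{for all real }t.
$$

The range of $\varrho$ is invariant under $\hat H$, and $e^{-\gamma_*t}e^{-i\hat Ht}$ is bounded on it for all real $t$. All eigenvalues of $\hat H$ on this range thus have imaginary part $\gamma_*$.

Let $\mu_L$ be the $N$th largest imaginary part among the single-particle eigenvalues. Let $P_>$ and $P_\ge$ project orthogonally onto the spans of generalized eigenvectors with ${\rm Im}\,E>\mu_L$ and ${\rm Im}\,E\ge\mu_L$, respectively.

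A many-body state with maximal imaginary energy fills the first subspace completely and has no particles outside the second. The one-body density matrix $\mathcal C$ of $\varrho$ consequently satisfies

$$
P_>\le\mathcal C\le P_\ge. \tag{C1}
$$

### 4. The limit $L\to\infty$

Equation (2) and the uniqueness of $\mu$ give $\mu_L\to\mu$. The Fermi line carries no weight, so in each channel the eigenvalue measures of both subspaces converge to $\rho_m$ restricted to ${\rm Im}\,E>\mu$.

Both projectors are block diagonal in the channel index, and Eq. (9) applies to each block. Since the position operator is nonnegative, Eq. (C1) places the first moment between two quantities with the same limit. This proves Result 2.

## Appendix D: Derivation of the velocity jump

Treat $\mu$ and $\lambda$ as independent variables. Let $\mathcal N(\mu,\lambda)$ be the left side of Eq. (11), and define $X(\mu,\lambda)$ by Eq. (12).

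The kernel $\mathcal P_m$ depends smoothly on $\lambda$. This is because it is obtained by inverting the double-layer operator of the Dirichlet problem on $\Gamma$, whose kernel is smooth in $\lambda$.

For each channel, choose a fixed smooth domain that contains $\Lambda$ for all nearby $\lambda$, has closure in $\mathcal D$, and has boundary transverse to the Fermi line. Let $\Omega$ be its part above that line. For $f=1$ or $f=\mathcal P_m(\cdot,k)$, both harmonic, Green's identity gives

$$
\int_{{\rm Im}\,E>\mu}f\,d\rho_m=\frac1{2\pi}\oint_{\partial\Omega}\big(f\,\partial_nU-U\,\partial_nf\big)\,ds. \tag{D1}
$$

Only the behavior of $U$ near $\partial\Omega$ enters, so singular points elsewhere in the spectrum do not matter.

Split the boundary integral at the Fermi points. On each piece, $U$ is a smooth function of $(E,\lambda)$. The endpoints depend smoothly on $(\mu,\lambda)$ by the implicit function theorem. If all Fermi points are regular, $\mathcal N$ and $X$ are therefore smooth, with $\partial_\mu\mathcal N<0$. This proves the last statement of Result 3.

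Near the cusp, Appendix A gives two patterns of endpoints. Each yields an expression that extends smoothly across the curve $\mu={\rm Im}\,E_c(\lambda)$, and the two expressions agree on that curve. Thus $\mathcal N$ and $X$ are continuous, and smooth up to the curve from either side.

Raising $\mu$ removes states at the Fermi points $E_j$, so $\partial_\mu h_m=-\sum_jD_j\mathcal P_m(E_j,\cdot)$, with the sum over the Fermi points of channel $m$. On the curve,

$$
\partial_\mu\mathcal N=-(D+D_s),\qquad \partial_\mu X=-(D\phi_c+D_s\phi_s),
$$

where $D=D_{\rm I}$ or $D_{\rm II}$ according to the side. Changing variables from $\mu$ to $\nu=\mathcal N$ gives

$$
\partial_\nu X=\phi_c-(\phi_c-\phi_s)\frac{D_s}{D+D_s}. \tag{D2}
$$

Finally, $X$ is continuous across the curve $\nu=\nu_c(\lambda)$. Its tangential derivative $\partial_\lambda X+\nu_c'\,\partial_\nu X$ is therefore the same on both sides. The jump of $\partial_\lambda X$ equals $-\nu_c'$ times the jump of Eq. (D2). Multiplying by $FL/\nu$ gives Eq. (14).
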